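# A short proof of the asymptotic normality of contrast estimators for stationary determinantal point processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorems of Biscio and Lavancier on minimum contrast estimation for stationary determinantal point processes, based on Ripley's $K$-function or on the pair correlation function. No decay of the kernel is assumed beyond square integrability. One elementary cumulant bound replaces ergodicity, Brillinger mixing and the limit theorems built on them, and the two estimators are treated together. The original statements need two corrections. A factor $\rho_0^{-4}$ is missing from the asymptotic covariance, and normality of the estimator based on the pair correlation function requires a further bandwidth condition, which we show cannot be weakened.

## 1 Introduction

Determinantal point processes (DPPs), which go back to Macchi [13], are standard models for regular point patterns [12]. A parametric DPP is often fitted by matching its $K$-function, or its pair correlation function $g$, to an empirical counterpart. C. Biscio and F. Lavancier [2, Theorems 3.2 and 3.3] give the consistency and asymptotic normality of these minimum contrast estimators (MCEs), assuming no decay of the kernel $C$ other than $C\in L^2(\mathbb R^d)$.

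Their proof uses ergodicity of DPPs, a spatial ergodic theorem, Brillinger mixing [1], an extension of Jolivet's central limit theorem [11], and variance and integrated squared error expansions from [1]. The hypotheses of two general theorems on contrast estimation are then checked, first for $K$ and then for $g$.

The other routes to a central limit theorem for sums over pairs that we know of need more decay. Heinrich [10] obtains Brillinger mixing for integrable kernels. Poinas, Delyon and Lavancier [14] combine negative association, $\alpha$-mixing and Bolthausen's method, under a polynomial bound on the kernel and a lower bound on the variance. The theorems of [3] and [5] concern rapidly decaying kernels.

The present proof uses only the definition of a DPP. Each term in a cumulant of a sum over pairs is indexed by a permutation, and a permutation that crosses a cut must cross it twice. One kernel factor can therefore be squared. The other factors cost $o(|D|^{1/2})$ each on a window $D$, so the cumulant of order $q\ge3$ is $o(|D|^{q/2})$. This is weaker than the bound $O(|D|)$ given by Brillinger mixing, but it suffices for normality. The same estimate yields strong consistency and controls the error in linearizing the contrast.

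Several ingredients are not new. The diagram expansion of the cumulants, which we rederive, is that of Feng, Götze and Yao [6], extending a formula of Soshnikov [15]. Playing an $L^2$ norm against a truncated $L^1$ norm is the idea behind the Breuer–Major theorem for Gaussian fields [4]. The limiting variance is computed in the usual way, as in [1, 7], and the passage from the empirical curve to the estimator is the classical minimum distance argument, see [8, 9]. We have not found the bound of Lemma 4.1 in the literature.

Our statements differ from those in the arXiv version of [2] in two places, where the printed ones are incorrect.

1. The asymptotic covariance carries a factor $\rho_0^{-4}$. It is present in the proof of [2, Lemma 4.4], which finds the limit of $\rho_0^2$ times the relevant statistic, but is lost in the statements.
2. For $g$ with exponent $c\ne1$, normality requires the bandwidth to satisfy $b_n^2|D_n|\to\infty$. For the Gaussian family, the conclusion printed in [2] fails whenever this condition does (Proposition 3.4). Consistency needs no extra condition.

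Section 2 fixes the notation and Section 3 states the results. The two theorems are proved in Section 4. The appendix contains the counterexample and an extension to negative exponents.

## 2 Stationary DPPs and parametric estimation

### 2.1 Stationary DPPs

A function $C:\mathbb R^d\to\mathbb R$ satisfies condition $\mathcal K(\rho)$ if it is even, continuous and square integrable, $C(0)=\rho$, and its Fourier transform takes values in $[0,1]$. The DPP $\mathbf X$ with kernel $C$ then exists [12]. It is defined by

$$
\mathbb E\sum_{x_1,\dots,x_m\in\mathbf X}^{\neq}h(x_1,\dots,x_m)=\int h(x_1,\dots,x_m)\det\big[C(x_u-x_v)\big]_{u,v\le m}\,dx_1\cdots dx_m \tag{2.1}
$$

for all $m\ge1$ and all bounded measurable $h$ with bounded support.

With $R=C/\rho$, the two summary statistics are

$$g(x)=1-R(x)^2,\qquad K(t)=\int_{|x|\le t}g(x)\,dx .$$

Since $R$ is the characteristic function of an absolutely continuous law, $|R(x)|<1$ for $x\neq0$. Hence $|C|\le\rho$, and $g$ and $K$ are positive away from the origin.

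Summing the cyclic permutations in the determinant at the points $(0,x)$, $(0,x,y)$ and $(0,x,y,z)$ gives the reduced factorial cumulant densities

$$
\begin{aligned}
c_{[2]}(x)&=-C(x)^2,\qquad c_{[3]}(x,y)=2C(x)C(y)C(x-y),\\
c_{[4]}(x,y,z)&=-2\big[C(x)C(y)C(x-z)C(y-z)+C(x)C(z)C(x-y)C(y-z)\\
&\qquad\quad+C(y)C(z)C(x-y)C(x-z)\big].
\end{aligned}
$$

### 2.2 Parametric estimation of DPPs

Consider kernels $C_{\rho,\theta}=\rho R_\theta$ satisfying $\mathcal K(\rho)$ for every $\rho>0$ and $\theta\in\Theta_\rho\subset\mathbb R^p$. The process $\mathbf X$ has kernel $C_{\rho_0,\theta_0}$, with $\theta_0$ interior to $\Theta_{\rho_0}$, and is observed in a window $D_n$. Write $\mathbf X(D_n)$ for the number of observed points and $\hat\rho_n=\mathbf X(D_n)/|D_n|$.

Let $J$ stand for $K$ or $g$. Its estimator has the form

$$
\hat J_n(t)=\frac{1}{\hat\rho_n^{\,2}|D_n|}\sum_{x,y\in\mathbf X}^{\neq}f_{n,t}(x,y), \tag{2.2}
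$$

with $f_{n,t}$ specified in Section 3. Given $I=(r_{\min},r_{\max})$, where $0\le r_{\min}<r_{\max}$, and a weight $w$, the MCE $\hat\theta_n$ is any measurable minimizer over $\Theta_{\hat\rho_n}$ of

$$U_n(\theta)=\int_I w(t)\big\{\hat J_n(t)^c-J(t,\theta)^c\big\}^2dt .$$

In [2], the exponent $c\neq0$ must be such that both powers are defined for all $t$. As $J(0,\theta)=0$, this means $c>0$, which we assume. Negative exponents are discussed in Section 5.2.

## 3 Asymptotic properties of the estimators based on $K$ and $g$

### 3.1 Setting

The assumptions and their labels are those of [2].

**Definition 3.1.** An increasing sequence of compact convex sets $D_n$ is *regular* if $|D_n|/n^d$ and $\mathcal H_{d-1}(\partial D_n)/n^{d-1}$ stay between two positive constants, where $\mathcal H_{d-1}$ is surface measure.

The windows are assumed regular. Let $D^{\ominus r}$ be the set of centres of balls of radius $r$ contained in $D$. A convex body satisfies $|D\setminus D^{\ominus r}|\le r\,\mathcal H_{d-1}(\partial D)$, so

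$$|D_n^{\ominus r}|/|D_n|\to1\quad\text{for every } r>0. \tag{3.1}$$

Let $\Theta$ be the closed $\epsilon$-neighbourhood of $\Theta_{\rho_0}$. The following is assumed for some $\epsilon>0$.

- **($\mathcal H$1)** Each $\Theta_\rho$ is compact and convex with non-empty interior, and $\rho\mapsto\Theta_\rho$ is continuous in the Hausdorff distance.
- **($\mathcal H$2)** $C_{\rho_0,\theta}$ satisfies $\mathcal K(\rho_0)$ for $\theta\in\Theta_{\rho_0}$. For $\theta\in\Theta$, it is square integrable with non-negative Fourier transform.
- **($\mathcal H$3)** For $|x|<r_{\max}$, the map $\theta\mapsto R_\theta(x)$ is $\mathcal C^2$ on $\Theta$, with first and second derivatives bounded uniformly in $(x,\theta)$.

From now on $\rho=\rho_0$ and $C=C_{\rho_0,\theta_0}$. We write $J_0=J(\cdot,\theta_0)$, and $J_0^{(1)}$ for the gradient of $J$ in $\theta$ at $\theta_0$. Put

$$j=w\,J_0^{2c-2}J_0^{(1)},\qquad B=\int_I w\,J_0^{2c-2}J_0^{(1)}\big(J_0^{(1)}\big)^T dt .$$

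Both asymptotic covariances come from one quadratic form. For an even, bounded, measurable function $\phi$ on $\mathbb R^d$ with bounded support, let $\gamma=\int\phi(x)g(x,\theta_0)\,dx$ and

$$
\begin{aligned}
V(\phi)={}&2\int\phi(x)^2\big(c_{[2]}(x)+\rho^2\big)\\
&+4\int\phi(x)\phi(y-x)\big(c_{[3]}(x,y)+\rho c_{[2]}(y)\big)+4\rho\int\phi(x)\phi(y)\big(2c_{[2]}(y)+\rho^2\big)\\
&+\int\phi(x)\phi(z-y)\big(c_{[4]}(x,y,z)+4\rho c_{[3]}(y,z)+4\rho^2c_{[2]}(y)\big)+2\int\phi(x)\phi(x+z-y)c_{[2]}(y)c_{[2]}(z)\\
&-4\rho\gamma\int\phi(x)\big(c_{[3]}(x,y)+2\rho c_{[2]}(y)\big)-8\rho\gamma\int\phi(x)\big(c_{[2]}(x)+\rho^2\big)\\
&+4\rho^2\gamma^2\Big(\rho-\int C(x)^2\Big).
\end{aligned}\tag{3.2}
$$

Each integral is over $\mathbb R^d$ in every variable it displays. Absolute convergence follows from the proof of Lemma 4.2.

### 3.2 MCE based on $K$

The estimator $\hat K_n$ is (2.2) with

$$f_{n,t}(x,y)=\frac{|D_n|}{|D_n^{\ominus t}|}\,\mathbf 1\{x\in D_n,\ y\in D_n^{\ominus t},\ |x-y|\le t\}.$$

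The specific assumptions are the following.

- **($\mathcal H_K$1)** $w$ is positive and integrable on $I$.
- **($\mathcal H_K$2)** $r_{\min}>0$ or $c\ge2$.
- **($\mathcal H_K$3)** Distinct parameters give $K$-functions that differ on a subset of $I$ of positive measure.
- **($\mathcal H_K$4)** $B$ is invertible.

**Theorem 3.2.** *Let $J=K$, and assume ($\mathcal H$1)–($\mathcal H$3) and ($\mathcal H_K$1)–($\mathcal H_K$4). Almost surely, $\hat\theta_n$ exists for all large $n$ and converges to $\theta_0$. Moreover,*

$$\sqrt{|D_n|}\,(\hat\theta_n-\theta_0)\xrightarrow{\ distr.\ }\mathcal N\big(0,\ \rho_0^{-4}B^{-1}\Sigma B^{-1}\big), \tag{3.3}$$

*where $\Sigma$ is the symmetric matrix such that $s^T\Sigma s=V(\phi_s)$ for all $s\in\mathbb R^p$, with*

$$\phi_s(x)=\int_I\mathbf 1\{|x|\le t\}\,s^Tj(t)\,dt .$$

By Fubini's theorem, $V(\phi_s)$ is, term by term, the quadratic form of the matrix $\Sigma_{\rho_0,\theta_0}$ in [2, Theorem 3.2].

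### 3.3 MCE based on $g$

Here the $R_\theta$ are isotropic, and $R_\theta$ and $g$ are viewed as functions of $|x|$. With $\sigma_d$ the area of the unit sphere, $\hat g_n$ is (2.2) with

$$f_{n,t}(x,y)=\frac{|D_n|\,\mathbf 1\{x,y\in D_n\}}{|D_n\cap(D_n+y-x)|}\ \frac1{\sigma_dt^{d-1}b_n}\,k\Big(\frac{t-|x-y|}{b_n}\Big).$$

The specific assumptions are the following.

- **($\mathcal H_g$1)** $r_{\min}>0$.
- **($\mathcal H_g$2)** $w$ is positive and continuous on the closure of $I$.
- **($\mathcal H_g$3)** $k$ is a bounded symmetric probability density vanishing outside $[-T,T]$.
- **($\mathcal H_g$4)** The bandwidths $b_n>0$ satisfy $b_n\to0$, $b_n|D_n|\to\infty$ and $b_n^4|D_n|\to0$.
- **($\mathcal H_g$5)** $R_\theta$ is $\mathcal C^2$ on $(0,\infty)$ for $\theta\in\Theta$.
- **($\mathcal H_g$6)** Distinct parameters give functions $g$ that differ on a subset of $I$ of positive measure.
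- **($\mathcal H_g$7)** $B$ is invertible.

**Theorem 3.3.** *Let $J=g$, and assume ($\mathcal H$1)–($\mathcal H$3) and ($\mathcal H_g$1)–($\mathcal H_g$7). Almost surely $\hat\theta_n$ exists for all large $n$, and $\hat\theta_n\to\theta_0$ in probability. If $c=1$ or $b_n^2|D_n|\to\infty$, then (3.3) holds with $s^T\Sigma s=V(\phi_s)$ and*

$$\phi_s(x)=\mathbf 1\{|x|\in I\}\,\frac{s^Tj(|x|)}{\sigma_d|x|^{d-1}} .$$

Again, $V(\phi_s)$ is the quadratic form of the matrix displayed in [2, Theorem 3.3]. The next result, proved in Section 5.1, shows that the added condition is sharp.

**Proposition 3.4.** *Let $R_\theta(x)=e^{-|x|^2/\theta^2}$, $\Theta_\rho=\pi^{-1/2}\rho^{-1/d}\,[\tfrac12,1]$ and $\rho_0=1$. Choose any $c>0$ with $c\neq1$, and any $r_{\min},w,k,b_n$ satisfying ($\mathcal H_g$1)–($\mathcal H_g$4). Then ($\mathcal H$1)–($\mathcal H$3) and ($\mathcal H_g$5)–($\mathcal H_g$7) hold, but (3.3) fails for $J=g$ unless $b_n^2|D_n|\to\infty$.*

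## 4 Proofs

The letter $A$ denotes positive constants that do not depend on $n$, $t$ or $\theta$.

### 4.1 Sums over pairs

Let $D$ be a bounded Borel set and $a,M\ge1$. Consider

$$S=\sum_{x,y\in\mathbf X}^{\neq}f(x,y)-\lambda\,\mathbf X(D),$$

where

$$|\lambda|\le a,\qquad |f(x,y)|\le\mathbf 1\{x,y\in D\}\,F(x-y),\qquad \int F\le a,\qquad 0\le F\le aM. \tag{4.1}$$

**Lemma 4.1.** *Let $L=\sup_x\int_D|C(x-y)|\,dy$. For every integer $q\ge2$,*

$$|\mathrm{Cum}_q(S)|\le A\,|D|\,M\,(M+L)^{q-2},$$

*where $A$ depends only on $q$, $a$ and $C$.*

*Proof.* Expand $\mathbb ES^q$ as follows. In each of the $q$ factors, choose the pair term or the one-point term. Specify which summation points coincide, and call the distinct ones *vertices*. Apply (2.1), and choose a permutation $\pi$ of the vertices in the expansion of the determinant. These choices form a *diagram* of order $q$, whose value is

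$$\operatorname{sgn}(\pi)\int\prod_{i=1}^qf_i\ \prod_vC(x_v-x_{\pi(v)})\ \prod_v dx_v .$$

Here each $x_v$ ranges over $D$, and each $f_i$ is either $-\lambda$ or $f(x_u,x_v)$ for two distinct vertices $u,v$.

Draw an *$f$-edge* for each factor $f(x_u,x_v)$, and a *$C$-edge* from each $v$ to $\pi(v)$. The connected components of this multigraph partition the $q$ factors, and the value is multiplicative over components. Hence

$$\mathbb ES^q=\sum_{\mathcal P}\prod_{P\in\mathcal P}\kappa_{|P|},$$

where $\mathcal P$ runs over the partitions of $\{1,\dots,q\}$ and $\kappa_m$ is the total value of the connected diagrams of order $m$. This is the relation that defines cumulants, so $\mathrm{Cum}_q(S)=\kappa_q$. The number of diagrams depends only on $q$, so it suffices to bound one connected diagram.

Call the components formed by the $f$-edges alone *clusters*, and let $\ell\le q$ be their number. Choose a spanning tree in each cluster. Bound $|f|$ by $F$ on the edges of these trees and by $aM$ on the other $f$-edges. Every cluster contains a tree edge or a one-point factor, so this produces at most $q-\ell$ factors $M$.

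If $\ell=1$, bound all $C$-edges by $\rho$ and integrate the tree from its leaves. Each edge contributes at most $a$ and the last vertex contributes $|D|$. The result is at most $A|D|M^{q-1}$.

If $\ell\ge2$, add $\ell-1$ of the $C$-edges to obtain a spanning tree of the diagram, and let $e$ be one of them. Removing $e$ splits the tree into two parts. Since $\pi$ is a bijection, it sends as many vertices from the first part to the second as from the second to the first. So another $C$-edge $e'$ joins the two parts, and exchanging $e$ for $e'$ also gives a spanning tree. Bound the two corresponding factors by

$$|C_e\,C_{e'}|\le\tfrac12C_e^2+\tfrac12C_{e'}^2,$$

and bound the remaining $C$-edges outside the tree by $\rho$. Each of the two resulting terms is a product over a spanning tree, in which one edge carries $C^2$, $\ell-2$ edges carry $|C|$, and the others carry $F$. Integration from the leaves gives at most

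$$A|D|M^{q-\ell}L^{\ell-2}\int C^2\le A|D|(M+L)^{q-2}.\qquad\square$$

**Lemma 4.2.** *Let $S_n$ be as above, with $D=D_n$, $f=f_n$, $M=M_n$, and with $a$ and $\lambda$ fixed.*

*(i) If $M_n\le|D_n|$, then for every $q>0$,*

$$\mathbb E|S_n-\mathbb ES_n|^q\le A\,(M_n|D_n|)^{q/2},$$

*where $A$ depends only on $q$, $a$ and $C$.*

*(ii) Let $\phi$ and $\gamma$ be as in (3.2), $M_n=1$ and $\lambda=2\rho\gamma$. Suppose that, for some $r>0$, $f_n(x,y)=\phi_n(x-y)$ for all $x,y\in D_n^{\ominus r}$, where $\phi_n\to\phi$ almost everywhere. Then*

$$|D_n|^{-1/2}(S_n-\mathbb ES_n)\xrightarrow{\ distr.\ }\mathcal N(0,V(\phi)).$$

*Proof.* For every $\tau\ge0$, the Cauchy–Schwarz inequality gives

$$L_n\le\int_{|u|\le\tau}|C(u)|\,du+|D_n|^{1/2}\Big(\int_{|u|>\tau}C(u)^2du\Big)^{1/2}.$$

So $L_n\le\|C\|_2|D_n|^{1/2}$, and $L_n=o(|D_n|^{1/2})$. By Lemma 4.1, the cumulant of order $q\ge2$ of $(S_n-\mathbb ES_n)/\sqrt{M_n|D_n|}$ is bounded in absolute value by

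$$A\Big(\frac{M_n+L_n}{\sqrt{M_n|D_n|}}\Big)^{q-2}. \tag{4.2}$$

If $M_n\le|D_n|$, this is bounded. So are the even moments, which are polynomials in the cumulants. This proves (i).

If $M_n=1$, then (4.2) tends to $0$ for $q\ge3$. By the method of moments, (ii) follows once $\mathrm{Var}(S_n)/|D_n|\to V(\phi)$.

In a connected diagram of order $2$, write $x_v=z+u_v$, with $u_v=0$ at one vertex. For fixed $(u_v)$, by (3.1), the proportion of $z\in D_n$ for which all $x_v$ lie in $D_n^{\ominus r}$ tends to $1$. Hence, for almost all $(u_v)$, the average of the integrand over $z\in D_n$ converges to the same expression with $\phi$ in place of $f_n$ and no window. The tree bound in the proof of Lemma 4.1 dominates this average. That bound is integrable in $(u_v)$ over the whole space, because $\ell\le2$ and its edges carry only $F$ or $C^2$. So dominated convergence applies. If $F$ varies with $n$, the same conclusion holds whenever the functions $F$ have a common bounded support, since they may then be replaced by $a$ times its indicator; we understand (ii) with this requirement, which is met below.

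The limits add up to the five lines of (3.2), which correspond in order to the following cases.

1. Two pairs with both points in common, in 2 ways.
2. Two pairs with one point in common, in 4 ways. The determinant at $(0,x,y)$ is $c_{[3]}(x,y)+\rho\{c_{[2]}(y)+c_{[2]}(x)+c_{[2]}(y-x)\}+\rho^3$.
3. Two disjoint pairs, linked by a 4-cycle, a 3-cycle (4 choices of the fixed point), one transposition (4 choices) or two transpositions (2 choices).
4. A pair and a single point, lying outside or inside the pair, with weight $-2\lambda$.
5. Two single points, with weight $\lambda^2$. $\square$

### 4.2 Proof of Theorems 3.2 and 3.3

Let $\mu(dt)=w(t)\,dt$, a finite measure on $I$. Put

$$M_n=\begin{cases}1&\text{if }J=K,\\ 1/b_n&\text{if }J=g,\end{cases}\qquad \delta_n=\sqrt{M_n/|D_n|}\to0,\qquad r=r_{\max}+1 .$$

Take $n$ so large that $1\le M_n\le|D_n|$, $|D_n^{\ominus r}|\ge|D_n|/2$ and, if $J=g$, $Tb_n\le\min(1,r_{\min}/2)$. The volume ratios in $f_{n,t}$ then lie between $1$ and $|D_n|/|D_n^{\ominus r}|$, so they are bounded and tend to $1$.

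**Step 1: moments of the empirical curve.** Lemma 4.2(i) with $f_n=0$ gives

$$\mathbb E|\hat\rho_n-\rho|^q\le A|D_n|^{-q/2}. \tag{4.3}$$

This is summable for $q=4$, so $\hat\rho_n\to\rho$ almost surely.

Let $P_n(t)=|D_n|^{-1}\sum^{\neq}f_{n,t}(x,y)=\hat\rho_n^{\,2}\hat J_n(t)$. For $J=K$, (2.1) gives $\mathbb EP_n=\rho^2J_0$. For $J=g$, it gives

$$\mathbb EP_n(t)=\rho^2t^{1-d}\int k(u)\,(t-b_nu)^{d-1}g(t-b_nu,\theta_0)\,du=\rho^2J_0(t)+O(b_n^2),$$

by Taylor's formula and the symmetry of $k$. In both cases,

$$\sup_{t\in I}|\mathbb EP_n(t)-\rho^2J_0(t)|=o(|D_n|^{-1/2}). \tag{4.4}$$

The function $f_{n,t}$ satisfies (4.1) with $M=M_n$ and with $a$ independent of $n$ and $t$. Indeed, take $F(u)=2\cdot\mathbf 1\{|u|\le r\}$ for $K$, and $F(u)=Ab_n^{-1}\mathbf 1\{||u|-t|\le Tb_n\}$ for $g$.

Set $e_n=\hat J_n-J_0$ and $\xi_n=P_n-\hat\rho_n^{\,2}J_0=\hat\rho_n^{\,2}e_n$. Lemma 4.2(i), (4.3) and (4.4) give, for every $q>0$,

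$$\sup_{t\in I}\mathbb E|\xi_n(t)|^q\le A\delta_n^q,\qquad\text{hence}\qquad\int|e_n|^qd\mu=O_P(\delta_n^q). \tag{4.5}$$

For $J=K$ and $q\ge4$, the series $\sum\delta_n^q$ converges, so $\int|e_n|^qd\mu\to0$ almost surely.

**Step 2: linearizing the power.** Let $\Delta_n=\hat J_n^c-J_0^c-cJ_0^{c-1}e_n$. Then

$$|\Delta_n|\le A\big(e_n^2+|e_n|^{\max(c,4)}\big). \tag{4.6}$$

If $c\ge2$, this follows from Taylor's formula, since $J_0$ is bounded. If $c<2$, then $r_{\min}>0$ and $J_0$ is also bounded away from $0$. Taylor's formula applies where $|e_n|\le J_0/2$. Elsewhere $|e_n|$ is bounded below, and $|\Delta_n|\le A(1+|e_n|+|e_n|^c)\le Ae_n^2$.

By (4.5) and (4.6),

$$\int|\Delta_n|\,d\mu=O_P(\delta_n^2),\qquad \varepsilon_n:=\int|\hat J_n^c-J_0^c|\,d\mu\to0. \tag{4.7}$$

The last convergence holds in probability for $g$ and almost surely for $K$.

**Step 3: the linear term.** We show that

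$$Z_n:=\sqrt{|D_n|}\int_Ie_n(t)j(t)\,dt\xrightarrow{\ distr.\ }\mathcal N(0,\rho^{-4}\Sigma). \tag{4.8}$$

Fix $s\in\mathbb R^p$. Let $\psi=s^Tj$, which satisfies $|\psi|\le Aw$, and let $f_n=\int_If_{n,t}\,\psi(t)\,dt$. Then

$$|f_n(x,y)|\le A\,\mathbf 1\{x,y\in D_n,\ |x-y|\le r\},$$

because $\psi$ is integrable in the case of $K$, while in the case of $g$ it is bounded and $\int k=1$. So (4.1) holds with $M=1$ and a fixed $F$.

For $x,y\in D_n^{\ominus r}$, the value $f_n(x,y)$ is a function $\phi_n(x-y)$, and $\phi_n\to\phi_s$ almost everywhere. For $K$ this follows from (3.1). For $g$ it follows from (3.1) and Lebesgue's differentiation theorem.

In both cases $\gamma=\int\phi_s\,g=\int_I\psi J_0$. With $S_n$ as in Lemma 4.2(ii),

$$\hat\rho_n^{\,2}\int_Ie_n\psi=\int_IP_n\psi-\gamma\hat\rho_n^{\,2}=\frac{S_n}{|D_n|}+\gamma\rho^2-\gamma(\hat\rho_n-\rho)^2 .$$

By (4.4), $\mathbb ES_n/|D_n|=-\gamma\rho^2+o(|D_n|^{-1/2})$. Together with (4.3), this yields

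$$\hat\rho_n^{\,2}\,s^TZ_n=|D_n|^{-1/2}(S_n-\mathbb ES_n)+o_P(1).$$

Lemma 4.2(ii), Slutsky's theorem and the Cramér–Wold device give (4.8).

**Step 4: existence and consistency.** By ($\mathcal H$3), $J$ and its first two $\theta$-derivatives are bounded on $I\times\Theta$. If $r_{\min}>0$, the Lipschitz function $\theta\mapsto\inf_IJ(\cdot,\theta)$ is positive on the compact set $\Theta_{\rho_0}$. After decreasing $\epsilon$, it is therefore bounded away from $0$ on $\Theta$. If $r_{\min}=0$, then $c\ge2$. In either case $m_\theta=|J(\cdot,\theta)|^c$, its gradient $\dot m_\theta$ and its Hessian are bounded on $I\times\Theta$. We write $m_0$ and $\dot m_0$ for the values at $\theta_0$.

Suppose that $\Theta_{\rho_0}$ contains the ball of centre $\theta_0$ and radius $2\eta$. The Hausdorff distance between compact convex sets is the uniform distance between their support functions on the unit sphere. So every such set within distance $\eta$ of $\Theta_{\rho_0}$ contains the concentric ball of radius $\eta$. By ($\mathcal H$1), almost surely for large $n$,

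$$\{\theta:|\theta-\theta_0|\le\eta\}\subset\Theta_{\hat\rho_n}\subset\Theta . \tag{4.9}$$

Then $U_n$ is continuous on the compact set $\Theta_{\hat\rho_n}$, and $\hat\theta_n$ exists. Expanding $U_n(\hat\theta_n)\le U_n(\theta_0)$ gives

$$\int(m_{\hat\theta_n}-m_0)^2d\mu\le2\int(\hat J_n^c-m_0)(m_{\hat\theta_n}-m_0)\,d\mu\le A\varepsilon_n .$$

Along any sequence on which $\hat\rho_n\to\rho$ and $\varepsilon_n\to0$, each limit point $\theta$ of $\hat\theta_n$ lies in $\Theta_{\rho_0}$ and satisfies $m_\theta=m_0$ almost everywhere. By identifiability, $\theta=\theta_0$. This proves strong consistency for $K$. For $g$, passing to almost surely convergent subsequences gives consistency in probability.

**Step 5: normality.** By (4.9) and consistency, with probability tending to $1$ the minimizer is an interior point, so that $\int(\hat J_n^c-m_{\hat\theta_n})\,\dot m_{\hat\theta_n}\,d\mu=0$. Equivalently,

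$$\int(\hat J_n^c-m_0)\,\dot m_0\,d\mu=\int(m_{\hat\theta_n}-m_0)\,\dot m_{\hat\theta_n}\,d\mu-\int(\hat J_n^c-m_0)(\dot m_{\hat\theta_n}-\dot m_0)\,d\mu .$$

We have $\dot m_0=cJ_0^{c-1}J_0^{(1)}$, hence $\int\dot m_0\dot m_0^T\,d\mu=c^2B$. By the bounds of Step 4, the right-hand side equals

$$c^2B(\hat\theta_n-\theta_0)+O\big(|\hat\theta_n-\theta_0|^2+\varepsilon_n|\hat\theta_n-\theta_0|\big).$$

The left-hand side equals $c^2\int_Ie_nj\,dt+\int\Delta_n\dot m_0\,d\mu$. Therefore

$$\big(B+o_P(1)\big)\sqrt{|D_n|}\,(\hat\theta_n-\theta_0)=Z_n+W_n,\qquad W_n=\frac{\sqrt{|D_n|}}{c^2}\int\Delta_n\,\dot m_0\,d\mu . \tag{4.10}$$

If $c=1$, then $W_n=0$. In general, (4.7) gives $W_n=O_P(M_n/\sqrt{|D_n|})$. This tends to $0$ for $K$, and also for $g$ when $b_n^2|D_n|\to\infty$. Since $B$ is invertible, (3.3) follows from (4.8) and (4.10). $\square$

## 5 Appendix

Nothing in this section is needed for Theorems 3.2 and 3.3. The notation is that of Section 4.2.

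### 5.1 Proof of Proposition 3.4

The Fourier transform of $\rho R_\theta$ is positive with maximum $\rho(\sqrt\pi\theta)^d\le1$. The derivative

$$\partial_\theta g(t,\theta)=-4t^2\theta^{-3}e^{-2t^2/\theta^2}$$

is negative and bounded away from $0$ on $I$. With the smoothness of $R_\theta$, these facts give all the listed assumptions. Thus (4.8) and (4.10) hold, since their proofs did not use $b_n^2|D_n|\to\infty$. Suppose that this last condition fails.

We first show that $W_n$ does not tend to $0$ in probability. In the diagram expansion of $\mathrm{Var}\,P_n(t)$, the diagrams with two vertices add up to

$$\frac{2}{|D_n|^2}\iint f_{n,t}(x,y)^2\,g(|x-y|,\theta_0)\,dx\,dy\ge A^{-1}\delta_n^2 .$$

In the other diagrams both $f$-edges are tree edges, so no factor $M_n$ appears, and they contribute $O(1/|D_n|)=o(\delta_n^2)$. With (4.3), this gives $\mathbb E\,\xi_n(t)^2\ge A^{-1}\delta_n^2$ for large $n$, uniformly on $I$.

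Hence $Q_n=\delta_n^{-2}\int\xi_n^2\,d\mu$ satisfies $\mathbb EQ_n\ge A^{-1}$, while $\mathbb EQ_n^2\le A$ by (4.5). By the Paley–Zygmund inequality, there is $\beta>0$ such that $\mathbb P(Q_n\ge\beta)\ge\beta$ for all large $n$.

Taylor's formula gives

$$\Delta_n=c(c-1)\,e_n^2\int_0^1(1-u)(J_0+ue_n)^{c-2}\,du .$$

So $\Delta_n$ has the sign of $c-1$, and $W_n$ has a fixed, deterministic sign. Moreover $|\Delta_n|\ge A^{-1}(e_n^2-e_n^4)$. This is trivial if $|e_n|>1$, and otherwise it holds because $J_0+ue_n\in[J_0/2,2]$ for $u\le1/2$. By (4.5),

$$|W_n|\ge\frac{A^{-1}}{b_n\sqrt{|D_n|}}\big(\hat\rho_n^{\,-4}Q_n-o_P(1)\big).$$

Since $b_n^2|D_n|$ is bounded along a subsequence, $W_n$ does not tend to $0$ in probability.

If (3.3) held, then by (4.10) the variables $Z_n+W_n$ and $Z_n$ would have the same limit law. Because $W_n$ has a fixed sign,

$$\mathbb E\,\big|\arctan(Z_n+W_n)-\arctan Z_n\big|=\big|\mathbb E\arctan(Z_n+W_n)-\mathbb E\arctan Z_n\big|\to0 .$$

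As $Z_n$ is tight, this would force $W_n\to0$ in probability, a contradiction. $\square$

### 5.2 Negative exponents

Let $c<0$, so that $r_{\min}>0$. The contrast is now undefined when $\hat J_n$ vanishes. The sign of $c$ was used only for (4.6) and for the finiteness of $U_n$, and both hold as soon as $\inf_I\hat J_n\ge\beta$ for a fixed $\beta>0$.

For $K$, this lower bound holds almost surely for large $n$. Indeed, for all $t\in I$,

$$P_n(t)\ge|D_n|^{-1}\sum_{x,y\in\mathbf X}^{\neq}\mathbf 1\{y\in D_n^{\ominus r},\ |x-y|\le r_{\min}\},$$

and the right-hand side tends almost surely to $\rho^2K(r_{\min},\theta_0)>0$, by Lemma 4.2(i) with $q=4$. So Theorem 3.2 also holds for $c<0$.

Similarly, Theorem 3.3 extends to $c<0$, with existence on events of probability tending to $1$, provided $\mathbb P(\inf_I\hat g_n\ge\beta)\to1$ for some $\beta>0$. This proviso is automatic if $b_n^2|D_n|\to\infty$ and $k$ is bounded away from $0$ on some interval, say of length $2h$.

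To see this, divide the line into cells of length $hb_n$, and keep the $O(1/b_n)$ cells contained in the closed $Tb_n$-neighbourhood of $I$. For such a cell $Q$, let $N_Q$ count the pairs of points in $D_n$ whose distance lies in $Q$. Then

$$\inf_IP_n\ge A^{-1}\min_Q\frac{N_Q}{b_n|D_n|}.$$

We have $\mathbb EN_Q\ge A^{-1}b_n|D_n|$, and Lemma 4.2(i) applied to $N_Q/b_n$ gives $\mathrm{Var}\,N_Q\le Ab_n|D_n|$. By Chebyshev's inequality, the probability that some $N_Q$ is below half its mean is $O(1/(b_n^2|D_n|))$, which tends to $0$.
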